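\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\setmin}{{\smallsetminus}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ht}{\widetilde{H}}

\begin{document}
\title{The cd-index and functions on flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By a theorem of Karu \cite{K1}, the $cd$-index of a complete fan, or of
any Gorenstein* poset, has non-negative coefficients. In this article we
prove the theorem by linear algebra in one finite dimensional vector
space, the space of real functions on the flags of the poset.

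We begin with the definitions. Write $[n]=\{1,\ldots,n\}$. A graded poset
of rank $n$ is a finite poset $\Lambda$ with a least element ${\bf 0}$ of
degree $0$ and a greatest element ${\bf 1}$ of degree $n+1$, whose maximal
chains have one element of each degree. The chains in
$\Lambda\setmin\{{\bf 0,1}\}$ form a simplicial complex $B(\Lambda)$. The
poset is {\em Gorenstein*} if the link of every $\sigma\in B(\Lambda)$,
including $\sigma=\emptyset$, has the reduced real homology of a sphere of
dimension $n-|\sigma|-1$. (By universal coefficients, the same condition
over any other field implies this one.) The cones of a complete fan in
$\RR^n$ form such a poset once ${\bf 1}$ is adjoined, because $B(\Lambda)$
then triangulates a sphere. The same holds for regular $CW$-spheres.

The {\em type} of a chain is the set of degrees of its elements. For
$S\subset[n]$, let $f_S$ be the number of chains of type $S$. Let $u_S$ be
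the word of length $n$ in non-commuting variables $a,b$ that has $b$
exactly in the positions $i\in S$. Set
\[ h_S=\sum_{T\subset S}(-1)^{|S\setmin T|}f_T,\qquad
   P_n(\Lambda)=\sum_{S\subset[n]}h_S\,u_S. \]
The monomials in $c=a+b$ and $d=ab+ba$ are linearly independent. When
$\Lambda$ is Eulerian, in particular when it is Gorenstein*,
$P_n(\Lambda)$ is a linear combination of them \cite{BK}. This expression
is the {\em $cd$-index} of $\Lambda$. We will not assume its existence; it
comes out of the proof.

The coefficients of the $cd$-index will be dimensions of vector spaces,
constructed as follows. Let $\Lambda$ be Gorenstein* of rank $n\geq 1$ and
let $V$ be the Euclidean space of real functions on the {\em flags}
$x=(x_1<\cdots<x_n)$, that is, on the chains of type $[n]$. Let
$V_i\subset V$ consist of the functions that do not depend on $x_i$, and
put $V_0=V$. An orientation of $B(\Lambda)$ gives each flag a sign
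$\eps(x)$. On a suitable subspace $X\subset V$, which comes with a level
$k$, we consider the bilinear form
\begin{equation}\label{eq-form}
 \langle u,v\rangle=\sum_x \eps(x)\,\lambda(x_{k+1},\ldots,x_n)\,u(x)v(x),
\end{equation}
where $\lambda$ is a generic function. Put $N=X\cap V_k$, let
$N^\perp\subset X$ be its orthogonal for this form, and let $q$ be the
Euclidean orthogonal projection with kernel $N$. Then
\[ C(X)=N,\qquad D(X)=q(N^\perp\cap V_{k-1}) \]
are subspaces of levels $k-1$ and $k-2$. We start from $V_n$, at level
$n-1$.

\begin{proposition}\label{prop-constr}
For a Gorenstein* poset $\Lambda$ of rank $n\geq1$,
\[ P_n(\Lambda)=\sum_w \dim\bigl(w(C,D)(V_n)\bigr)\; w(c,d), \]
where $w$ runs over the $cd$-monomials of degree $n$ and the rightmost
letter of $w$ acts first.
\end{proposition}

\begin{example}
For a complete $2$-dimensional fan with $r$ rays, $V_2$ is the space of
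functions on the rays. The subspace $N$ is the line of constants and
$N^\perp$ is a hyperplane containing it. Thus $\dim D(V_2)=r-2$ and the
$cd$-index is $c^2+(r-2)d$.

For the fan over the faces of a $3$-dimensional cube, $V_3$ has dimension
$24$ and $N$ is the space of functions on the $8$ rays. Then $q(N^\perp)$
has dimension $24-2\cdot 8=8$, and $D(V_3)$ is a subspace of half that
dimension. As before, $\dim D(N)=8-2$. The $cd$-index is $c^3+4cd+6dc$.
\end{example}

The proposition immediately gives the main result. It was conjectured by
Bayer and Klapper \cite{BK} for regular $CW$-spheres. Stanley \cite{S2}
proved it for $S$-shellable spheres and conjectured the general case.

\begin{theorem}[Karu]\label{thm-main}
The coefficients of the $cd$-index of a Gorenstein* poset, and in
particular of a complete fan, are non-negative integers.
\end{theorem}

The proof in \cite{K1} uses sheaves on fans and duality in a derived
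category. Ehrenborg and Karu \cite{EK} reworked it in terms of
Cohen--Macaulay sheaves on posets, and Murai and Yanagawa \cite{MY} in terms
of squarefree modules and their canonical modules. A second proof by Karu
\cite{K2} uses sheaves of modules with Poincar\'e pairings and applies to
fans only. The proofs for posets all set up a category of sheaves or modules
with a duality functor. They show that the functor preserves the
Cohen--Macaulay property and exchanges $a$ with $b$. They then construct a
morphism between an object and its dual, and control the homology of its
kernel or cokernel.

None of this apparatus is needed here. The duality theorem is replaced by
the passage to a dual basis, and the morphism by the form (\ref{eq-form}).
The property carried through the induction is that some subspaces have a
common basis. Topology enters only at the start, through the simplicial
homology of $B(\Lambda)$ and its subcomplexes, and we use no results beyond
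the basic properties of homology.

Several ideas are borrowed. The plan of realizing $c$ and $d$ by operations
$C$ and $D$ is from \cite{K1}, and a recursion of the same shape underlies
the shelling argument of \cite{S2}. The use of a positive definite form to
show that a generic choice is non-degenerate is also from \cite{K1}. Signed
sums over flags, and subspaces isotropic for the resulting pairings, appear
in \cite{K2}. Lemma~\ref{lem-V} is a form of the classical results on rank
selection and on bases of Stanley--Reisner rings \cite{Ba,G,S1}, and
subspaces with a common basis are familiar from Koszul algebras \cite{PP}.
Our contribution is to run the whole induction on subspaces of $V$, where
$D$ comes from the usual reduction $N^\perp/N$ of a quadratic space.

\section{Preliminaries}

All vector spaces are real and finite dimensional. For a polynomial $g$ in
$a$ and $b$, we write $\overline{g}$ for the result of exchanging $a$ and
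$b$, keeping the order of the letters.

\subsection{Arrangements}

A {\em $k$-arrangement} is a vector space $E$ with subspaces
$E_1,\ldots,E_k$. A subspace $N\subset E$ is an arrangement with
$N_i=N\cap E_i$, and a quotient of $E$ is an arrangement with the images of
the $E_i$. We may also forget $E_k$ and view $E$ as a $(k-1)$-arrangement. A
decomposition $E=N\oplus M$ is a {\em direct sum of arrangements} if
$E_i=N_i\oplus M_i$ for all $i$. In that case $M\simeq E/N$ as arrangements.

A basis of $E$ is {\em adapted} if each $E_i$ is spanned by a part of it,
and $E$ is {\em free} if it has an adapted basis. The {\em type} of a basis
vector $e$ is $S(e)=\{i\in[k]: e\notin E_i\}$. For a free arrangement we
define
\[ P_k(E)=\sum_e u_{S(e)}, \]
a sum of words of length $k$. In particular, $P_0(E)=\dim E$.

Put $E^S=\bigcap_{i\notin S}E_i$, with $E^{[k]}=E$. This space is spanned by
the basis vectors whose type is contained in $S$. Hence the coefficient of
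$u_S$ in $P_k(E)$ is
\[ h_S(E)=\dim\Bigl(E^S\Big/\sum_{i\in S}E^{S\setmin i}\Bigr), \]
and $P_k(E)$ does not depend on the basis. The numbers $h_S(E)$ make sense
for every arrangement, and they are additive in direct sums.

\begin{lemma}\label{lem-lift}
Let $W^S$, for $S\subset[k]$, be subspaces of $E=W^{[k]}$ that increase with
$S$, and let $m_S=\dim(W^S/\sum_{i\in S}W^{S\setmin i})$. Then
$\sum_S m_S\geq\dim E$. If equality holds, then the arrangement
$E_i=W^{[k]\setmin i}$ is free and $P_k(E)=\sum_S m_Su_S$.
\end{lemma}

{\bf Proof.} For each $T$ choose $m_T$ vectors in $W^T$ that give a basis of
the quotient, and label them by $T$. By induction on $|S|$, the vectors with
labels $T\subset S$ span $W^S$. In particular, all the vectors together span
$E$. In the case of equality they form a basis. Since $E_i$ is spanned by
the vectors whose label omits $i$, this basis is adapted and the labels are
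the types. \qed

\begin{corollary}\label{cor-summand}
If a direct sum of $k$-arrangements $E=N\oplus M$ is free, then so are $N$
and $M$, and $P_k(E)=P_k(N)+P_k(M)$.
\end{corollary}

{\bf Proof.} Apply the lemma to the families $N^S$ and $M^S$. The
inequalities $\sum h_S(N)\geq\dim N$ and $\sum h_S(M)\geq\dim M$ add up to
the equality $\sum h_S(E)=\dim E$, so both are equalities. \qed

\medskip

Any part of an adapted basis is an adapted basis of its span, with the same
types. So let $E$ be a free $k$-arrangement with $k\geq1$, and let $M$ be
spanned by the vectors of an adapted basis that are not in $E_k$. Then
$E=E_k\oplus M$ is a direct sum of free $(k-1)$-arrangements, and
\begin{equation}\label{eq-split}
 P_k(E)=P_{k-1}(E_k)\,a+P_{k-1}(M)\,b.
\end{equation}

\subsection{Duality}

The next lemma is all the duality that we need.

\begin{lemma}\label{lem-dual}
Let $E$ be a free $k$-arrangement, $k\geq1$, and put $N=E_k$. Suppose that
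$E$ has a non-degenerate symmetric bilinear form for which
\[ E_i^\perp=E_i\quad(i<k),\qquad N\subset N^\perp. \]
Then $N^\perp/N$ is a free $(k-1)$-arrangement. The polynomial
$g=P_{k-1}(N^\perp/N)$ satisfies $g=\overline g$ and
\[ P_k(E)=P_{k-1}(N)\,a+\overline{P_{k-1}(N)}\,b+g\,b. \]
\end{lemma}

{\bf Proof.} Write $P$ for $P_{k-1}$. Choose an adapted basis $\{e_j\}$, let
$E=N\oplus M$ be as in (\ref{eq-split}), and let $\{e_j^*\}$ be the dual
basis of $E$ with respect to the form. For $i<k$, the space $E_i=E_i^\perp$
is spanned by the $e_j^*$ with $e_j\notin E_i$. Thus the dual basis is
adapted to $E_1,\ldots,E_{k-1}$, and $e_j$ and $e_j^*$ have complementary
types in $[k-1]$. Moreover, $N^\perp$ is spanned by the $e_j^*$ with
$e_j\in M$. Hence $N^\perp$ is a free $(k-1)$-arrangement and
\[ P(E)=\overline{P(E)},\qquad P(N^\perp)=\overline{P(M)}. \]

The projection onto $N$ along $M$ preserves each $E_i$. It also preserves
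$N^\perp$, because $N\subset N^\perp$. Therefore
$N^\perp=N\oplus(N^\perp\cap M)$ is a direct sum of $(k-1)$-arrangements. By
Corollary~\ref{cor-summand}, $N^\perp/N$ is free and $P(N^\perp)=P(N)+g$. It
follows that
\[ P(M)=\overline{P(N)}+\overline g,\qquad
   P(E)=P(N)+\overline{P(N)}+\overline g. \]
The second equality shows that $g=\overline g$. Now substitute the first
into (\ref{eq-split}). \qed

\subsection{Gorenstein* posets}

From here on $\Lambda$ is a Gorenstein* poset of rank $n\geq1$, and $V$ is
the space of functions on its flags. For a flag $x$ we set $x_0={\bf 0}$ and
$x_{n+1}={\bf 1}$.

The link of $x\setmin\{x_i\}$ is the set of elements strictly between
$x_{i-1}$ and $x_{i+1}$. It has the homology of $S^0$, so it has exactly two
elements. Let $s_ix$ be the flag in which $x_i$ is replaced by the other
one. Each $s_i$ is an involution without fixed points, and
\[ s_is_j=s_js_i\qquad\text{for }|i-j|\geq2. \]
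These involutions act on $V$, and $V_i$ is the fixed space of $s_i$.

\begin{lemma}\label{lem-V}
The $n$-arrangement $(V;V_1,\ldots,V_n)$ is free and $P_n(V)=P_n(\Lambda)$.
\end{lemma}

{\bf Proof.} Let $\sigma\in B(\Lambda)$ and let $S\subset[n]$ be disjoint
from the type of $\sigma$. Denote by $L(\sigma,S)$ the subcomplex of the
link of $\sigma$ formed by the chains with type contained in $S$. We claim
that
\[ \Ht_j(L(\sigma,S))=0\qquad\text{for } j<|S|-1. \]
If $|\sigma|+|S|=n$, the complex is the whole link and the claim holds by
assumption. Otherwise choose a degree $i\in[n]$ that occurs neither in
$\sigma$ nor in $S$. The complex $L(\sigma,S\cup i)$ is obtained from
$L(\sigma,S)$ by attaching a cone over $L(\sigma\cup v,S)$ for each of its
vertices $v$ of degree $i$. The sequence of this pair contains the exact
segment
\[ \bigoplus_v\Ht_j(L(\sigma\cup v,S))\to\Ht_j(L(\sigma,S))\to
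   \Ht_j(L(\sigma,S\cup i)), \]
and the claim follows by descending induction on $|\sigma|+|S|$.

Let $W^S\subset V$ be the space of functions that depend only on
$(x_i)_{i\in S}$, so that $W^{[n]\setmin i}=V_i$. Every chain extends to a
flag. Ordering the vertices of each chain by degree, we may therefore
identify $W^S$ with the top degree cochains of $L(\emptyset,S)$, and
$\sum_{i\in S}W^{S\setmin i}$ with the coboundaries in the augmented cochain
complex. By the claim, there is no reduced cohomology below the top degree.
The Euler characteristic then gives
\[ m_S=\dim\Ht^{|S|-1}(L(\emptyset,S))
      =\sum_{T\subset S}(-1)^{|S\setmin T|}f_T=h_S. \]
Since $\sum_S h_S=f_{[n]}=\dim V$, Lemma~\ref{lem-lift} applies. \qed

\medskip

Let $\sum_x\eps(x)[x_1,\ldots,x_n]$ be a nonzero reduced $(n-1)$-cycle of
$B(\Lambda)$. The vanishing of its boundary says that
\begin{equation}\label{eq-or}
 \eps(s_ix)=-\eps(x)\qquad\text{for all $i$ and $x$.}
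\end{equation}
Thus $|\eps|$ lies in $\bigcap_iV_i$. By the lemma this space has dimension
$h_\emptyset=1$, so it consists of the constants. We scale $\eps$ so that
$\eps(x)=\pm1$ for all $x$.

\section{Non-negativity of the cd-index}

We now describe a class of subspaces of $V$ to which Lemma~\ref{lem-dual}
applies, and show that it is closed under $C$ and $D$.

For $1\leq k\leq n$, let $R_k$ be the algebra of operators on $V$ generated
by $s_1,\ldots,s_{k-1}$ and the multiplications by functions of
$(x_1,\ldots,x_k)$. Let $R_0=\RR$. Then $R_{k-1}\subset R_k$. Since $s_k$
commutes with $R_{k-1}$, the space $V_k$ is an $R_{k-1}$-submodule of $V$.

\begin{definition}
Let $0\leq k\leq n$. A subspace $X\subset V$ is {\em admissible of level
$k$} if it is an $R_k$-submodule and the $k$-arrangement $X_i=X\cap V_i$,
$i\in[k]$, is free. For such $X$ we set
\[ Q_k(X)=P_k(X)\,a+\overline{P_k(X)}\,b. \]
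By convention, every subspace $X$ is admissible of level $-1$, and
$Q_{-1}(X)=\dim X$.
\end{definition}

Note that $Q_k(X)$ is homogeneous of degree $k+1$ and that
$\overline{Q_k(X)}=Q_k(X)$.

\begin{lemma}\label{lem-form}
Let $X\subset V$ be an $R_k$-submodule, $1\leq k\leq n$, and put $N=X_k$.
For generic $\lambda$ the form (\ref{eq-form}) is non-degenerate on $X$.
With orthogonals taken in $X$, we then have $X_i^\perp=X_i$ for $i<k$ and
$N\subset N^\perp$. Moreover, $N$ and $N^\perp$ are $R_{k-1}$-submodules.
\end{lemma}

{\bf Proof.} For a chain $\alpha$ of type $[k]$, let $X(\alpha)$ consist of
the functions in $X$ supported on the flags that begin with $\alpha$.
Multiplication by the indicator function of these flags lies in $R_k$, hence
$X=\bigoplus_\alpha X(\alpha)$. The summands are orthogonal to each other
for every $\lambda$.

Fix $\alpha$. A flag that begins with $\alpha$ is determined by
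$(x_{k+1},\ldots,x_n)$, so there is a $\lambda$ with $\eps\lambda=1$ on all
such flags. For this $\lambda$ the form is positive definite on $X(\alpha)$.
The determinant of the form on $X(\alpha)$ is therefore a nonzero polynomial
in the values of $\lambda$. Away from the zeros of these finitely many
polynomials, the form is non-degenerate on $X$.

For $i\leq k$ the involution $s_i$ does not change $x_{k+1},\ldots,x_n$, so
(\ref{eq-or}) gives
\begin{equation}\label{eq-skew}
 \langle s_iu,v\rangle=-\langle u,s_iv\rangle\qquad(u,v\in V).
\end{equation}
Hence the form vanishes on each of the two eigenspaces of $s_i$. Taking
$i=k$ we get $N\subset N^\perp$. For $i<k$ the involution $s_i$ preserves
$X$, so $X$ is the direct sum of two isotropic eigenspaces. Each has
dimension at most $\frac12\dim X$, hence exactly $\frac12\dim X$, and so
$X_i^\perp=X_i$.

Finally, $N=X\cap V_k$ is an $R_{k-1}$-submodule. So is $N^\perp$, because
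the multiplication operators are self-adjoint for the form and
$s_1,\ldots,s_{k-2}$ are skew-adjoint by (\ref{eq-skew}). \qed

\medskip

Let $X$ be admissible of level $k\geq0$, and recall that $V_0=V$. We define
$C(X)=N=X\cap V_k$. If $k\geq1$, we choose $\lambda$ as in the lemma. Let $G$
be the orthogonal complement of $N$ in $N^\perp$ for the {\em Euclidean}
inner product $\sum_xu(x)v(x)$, and let $q:N^\perp\to G$ be the projection
with kernel $N$. We define $D(X)=q(N^\perp\cap V_{k-1})$.

\begin{proposition}\label{prop-step}
Let $X$ be admissible of level $k\geq1$. Then $C(X)$ and $D(X)$ are
admissible of levels $k-1$ and $k-2$, and
\[ Q_k(X)=Q_{k-1}(C(X))\,c+Q_{k-2}(D(X))\,d. \]
\end{proposition}

{\bf Proof.} The space $C(X)=N$ is an $R_{k-1}$-submodule, and it is a free
$(k-1)$-arrangement as in (\ref{eq-split}). So it is admissible.

The map $q$ identifies the $(k-1)$-arrangement $N^\perp/N$ with the space
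$G$ and its subspaces $G_i:=q(N^\perp\cap V_i)$, $i\in[k-1]$. By
Lemmas~\ref{lem-form} and~\ref{lem-dual}, this arrangement is free, its
polynomial $g$ satisfies $g=\overline g$, and $P_k(X)=Q_{k-1}(N)+gb$.
Therefore
\[ Q_k(X)=\bigl(Q_{k-1}(N)+gb\bigr)a+\bigl(Q_{k-1}(N)+ga\bigr)b
         =Q_{k-1}(N)\,c+g\,d. \]
It remains to show that $D(X)$ is admissible and that $g=Q_{k-2}(D(X))$. For
$k=1$ this is clear, since $D(X)=G$ and $g=\dim G$.

Let $k\geq2$, so that $D(X)=G_{k-1}$. The generators of $R_{k-1}$ preserve
$N$ and $N^\perp$, and they are self-adjoint for the Euclidean inner
product. Hence they preserve $G$ and commute with $q$. This has two
consequences. First, $D(X)$ is an $R_{k-2}$-submodule, because
$N^\perp\cap V_{k-1}$ is one. Second, $G_i=G\cap V_i$ for $i\leq k-2$,
because $q$ commutes with $s_i$ and is the identity on $G$. Thus $G$ and $V$
induce the same $(k-2)$-arrangement on $D(X)$.

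Now apply (\ref{eq-split}) to $G$. It shows that this arrangement is free,
so that $D(X)$ is admissible, and that $g=P_{k-2}(D(X))\,a+g'b$ for some
$g'$. Since $g=\overline g$, we have $g'=\overline{P_{k-2}(D(X))}$, that is,
$g=Q_{k-2}(D(X))$. \qed

\begin{theorem}\label{thm-final}
If $X$ is admissible of level $k$, then
\[ Q_k(X)=\sum_w\dim\bigl(w(C,D)(X)\bigr)\;w(c,d), \]
where $w$ runs over the $cd$-monomials of degree $k+1$.
\end{theorem}

{\bf Proof.} For $k=-1$ both sides are $\dim X$, and for $k=0$ both are
$(\dim X)\,c$. For $k\geq1$, use Proposition~\ref{prop-step} and induction
on $k$. \qed

\medskip

{\bf Proof of Proposition~\ref{prop-constr} and Theorem~\ref{thm-main}.}
In rank $0$ the $cd$-index is $1$, so let $n\geq1$. By Lemma~\ref{lem-V},
$V$ is admissible of level $n$, hence $V_n=C(V)$ is admissible of level
$n-1$. Apply Lemmas~\ref{lem-form} and~\ref{lem-dual} to $V$ with $k=n$. As
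$s_n$ fixes no flag, $\dim V_n=\frac12\dim V$. Thus $V_n^\perp=V_n$ and
$g=0$, which gives
\[ P_n(\Lambda)=P_n(V)=Q_{n-1}(V_n). \]
Theorem~\ref{thm-final} for $X=V_n$ is now Proposition~\ref{prop-constr}. In
particular, $P_n(\Lambda)$ is a $cd$-polynomial whose coefficients are
dimensions of vector spaces. \qed

\end{document}
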